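# A short variational proof of the Champagnat–Jabin theorem on competition for several resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Champagnat and Jabin identified the small-mutation limit of a population competing for several resources. The limit is a Hamilton–Jacobi equation in which the resources are determined by the zero set of the solution. We give a short, self-contained proof. The energy of the population is asymptotically squeezed between two values of one monotone function of time, and this identifies the limit at every continuity point of that function. The argument also gives more: the resources and the population converge at all but countably many times, and their limits are right-continuous everywhere.

## 1. The theorem

### Setting

For a closed set $\omega\subset\mathbb R$, possibly empty, let $\mathcal M(\omega)$ be the set of finite nonnegative measures supported in $\omega$. We write $|\nu|$ for the mass of $\nu$ and $\rightharpoonup$ for weak-* convergence against $C_0(\mathbb R)$. Densities are identified with measures. Given $\eta=(\eta_1,\dots,\eta_k)$, put

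$$\bar I_i(\nu)=\frac1{1+\int\eta_i\,d\nu},\qquad R_\nu(x)=\bar I(\nu)\cdot\eta(x)-1 .$$

The model is

$$\varepsilon\,\partial_tu_\varepsilon=R_\varepsilon u_\varepsilon+\int K(z)\big(u_\varepsilon(t,x+\varepsilon z)-u_\varepsilon(t,x)\big)\,dz,\qquad u_\varepsilon(0)=e^{\varphi^0_\varepsilon/\varepsilon},\tag{1}$$

where $I^\varepsilon(t)=\bar I(u_\varepsilon(t))$ and $R_\varepsilon(t,x)=I^\varepsilon(t)\cdot\eta(x)-1$. For $\varphi_\varepsilon=\varepsilon\log u_\varepsilon$ it reads

$$\partial_t\varphi_\varepsilon=R_\varepsilon+H_\varepsilon(\varphi_\varepsilon),\qquad H_\varepsilon(f)(x)=\int K(z)\big(e^{(f(x+\varepsilon z)-f(x))/\varepsilon}-1\big)\,dz.\tag{2}$$

Let $H(p)=\int K(z)(e^{pz}-1)\,dz$. We assume the following.

* **(A1)** The mutation kernel $K\ge0$ is in $C_c^\infty(\mathbb R)$, and $\int zK(z)\,dz=0$.
* **(A2)** $\eta_i>0$, and $\sum_i(|\eta_i|+|\eta_i'|+|\eta_i''|)\le\bar\eta$ for some $\bar\eta\in C_0(\mathbb R)$.
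* **(A3)** There is $\bar k\le k$ such that $a\cdot\eta-1$ has at most $\bar k$ zeros for each $a\in[0,1]^k$, and such that $\eta(x_1),\dots,\eta(x_{\bar k})$ are linearly independent whenever the $x_j$ are distinct.
* **(A4)** $\varphi^0_\varepsilon\in C^2(\mathbb R)$ converges locally uniformly to $\varphi^0$. For some $C$ independent of $\varepsilon$,
$$\int u_\varepsilon(0,x)\,dx\le C,\qquad |(\varphi_\varepsilon^0)'|\le C,\qquad (\varphi^0_\varepsilon)''\ge -C.$$

These follow from the hypotheses of [5, Theorem 1.1], which requires in addition that $\|\varphi^0_\varepsilon-\varphi^0\|_{W^{1,\infty}(\mathbb R)}\to0$. The sign of $K$ is implicit there.

For fixed $\varepsilon$, (1) is an ordinary differential equation in $L^1(\mathbb R)$. If $u_\varepsilon$ is replaced by its absolute value inside $\bar I$, the right side is locally Lipschitz with linear growth. So there is a unique solution in $C^1([0,\infty);L^1)$, and it is positive by formula (9) below.

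Call $\mu\in\mathcal M(\omega)$ an *equilibrium on $\omega$* if $R_\mu\le0$ on $\omega$ and $R_\mu=0$ on $\operatorname{supp}\mu$. Lemma 1 shows that there is exactly one, denoted $\mu(\omega)$, and that it is a sum of at most $\bar k$ Dirac masses.

**Theorem.** *Assume (A1)–(A4). Every sequence $\varepsilon\to0$ has a subsequence along which the following hold.*

**(a)** *$\varphi_\varepsilon\to\varphi$ locally uniformly on $[0,\infty)\times\mathbb R$, where $\varphi\le0$ is locally Lipschitz and $\varphi(0,\cdot)=\varphi^0$.*

*For every $t\ge0$ define*
$$Z_t=\{x:\varphi(t,x)=0\},\qquad \mu_t=\mu(Z_t),\qquad I(t)=\bar I(\mu_t).$$

**(b)** *For all $t$ outside a countable set $D$, we have $u_\varepsilon(t)\rightharpoonup\mu_t$ and $I^\varepsilon(t)\to I(t)$. In particular, $I^\varepsilon\to I$ in $L^p(0,T)$ for all finite $p$ and $T$.*

**(c)** *The maps $t\mapsto\mu_t$ (in the weak-\* topology) and $t\mapsto I(t)$ are right-continuous at every $t\ge0$ and continuous at every $t\notin D$.*

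**(d)** *$\varphi_\varepsilon\to\varphi$ in $W^{1,p}((0,T)\times(-N,N))$ for all finite $p,T,N$, and*
$$\partial_t\varphi=I(t)\cdot\eta(x)-1+H(\partial_x\varphi)\quad\text{a.e.}\tag{3}$$

**(e)** *With $A(t)=\int_0^tI(s)\,ds$, the function $\psi=\varphi-A\cdot\eta$ is a viscosity solution of*
$$\partial_t\psi=H\big(\partial_x\psi+A(t)\cdot\eta'(x)\big)-1\quad\text{in }(0,\infty)\times\mathbb R.\tag{4}$$

The arXiv text of [5] misprints (4), with $\eta$ for $\eta'$ and without the $-1$. The form above is forced by (3) and the definition of $\psi$.

### Previous results

The scaling is due to Diekmann, Jabin, Mischler and Perthame [7]. For one resource, general convergence results were proved by Perthame and Barles [10] and by Barles, Mirrahimi and Perthame [2]. They rely on a bound on the variation in time of the resource.

For any number of resources, Champagnat and Jabin [5] proved (a), (d), (e), the $L^p$ convergence in (b), and *approximate* right-continuity of $I$ at every time:
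$$\frac1h\int_t^{t+h}|I(r)-I(t)|\,dr\to0\quad\text{as }h\downarrow0.$$
I know of no other proof of their theorem. Jabin [8] adapted their method to a different model. Champagnat and Henry [4] treated more general growth rates by large deviations, but for continuous traits their limit involves a Young measure of the resources that is not identified.

### What is new

The main contribution is the two-sided energy estimate (11). It replaces the hard part of [5, §§3.3–3.4], which consists of:

* moduli of semicontinuity for the level sets of $\varphi$;
* a decomposition at an $\varepsilon$-dependent level, giving a local $L^2$ estimate for $I^\varepsilon$;
* identification of the weak limit of $I^\varepsilon$ at Lebesgue points;
* a separate strong compactness argument.

None of these steps is needed here. The pointwise convergence in (b) and the continuity statements in (c), which strengthen [5], come at no extra cost.

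The routine parts are also shorter. An exact identity bounds the mass, and one representation formula replaces the maximum principles. No $BV$ estimate, mixed-derivative estimate or compactness of level sets is used.

The ingredients have precedents. The energy $L$ below is used in [5] to construct $\mu(\omega)$, and it is a Lyapunov functional when there are no mutations [5, 6]. The quantity differentiated in (13) is essentially the relative entropy used in [9, 5]. We combine the two as in the classical proof of the $O(1/t)$ rate for Hessian Riemannian gradient flows, or mirror flows, of convex functions [1]. For singular limits of such flows without mutations, see [3]. The Feynman–Kac formula was applied to these models in [4], following Freidlin. The proof of (e) is the standard stability argument for viscosity solutions. No result of the cited papers is assumed.

## 2. Equilibria are energy minimizers

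Define
$$L(\nu)=|\nu|-\sum_{i=1}^k\log\Big(1+\int\eta_i\,d\nu\Big).$$
By strict concavity of the logarithm, all $\mu,\nu\in\mathcal M(\mathbb R)$ satisfy
$$L(\mu)\le L(\nu)+\int R_\mu\,d\nu-\int R_\mu\,d\mu,\tag{5}$$
with equality only if $\bar I(\mu)=\bar I(\nu)$.

Since $\eta_i\in C_0$, the map $\bar I$ is weak-* continuous and $L$ is weak-* lower semicontinuous. Also $L(\nu)\ge|\nu|-k\log(1+\|\bar\eta\|_\infty|\nu|)$. So any sequence on which $L$ is bounded above has bounded mass, and hence has a weak-* convergent subsequence.

**Lemma 1.** *Let $\omega$ be closed.*

*(i) There is exactly one equilibrium $\mu(\omega)$ on $\omega$. It is the unique minimizer of $L$ on $\mathcal M(\omega)$, and its support has at most $\bar k$ points.*

*(ii) Let $\nu_n\in\mathcal M(\mathbb R)$ satisfy $\limsup L(\nu_n)\le L(\mu(\omega))$, and suppose that $\nu_n(B)\to0$ for each compact $B$ disjoint from $\omega$. Then $\nu_n\rightharpoonup\mu(\omega)$.*

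*Proof.* (i) The set $\mathcal M(\omega)$ is weak-* closed and contains $0$, so $L$ has a minimizer $\mu$ on it. The variations $\mu+\theta\delta_x$, with $x\in\omega$ and $\theta\downarrow0$, give $R_\mu\le0$ on $\omega$. The variations $(1\pm\theta)\mu$ give $\int R_\mu\,d\mu=0$. Since $R_\mu$ is continuous, it vanishes on $\operatorname{supp}\mu$. Thus every minimizer is an equilibrium.

Now let $\mu$ be any equilibrium and $\nu$ any minimizer. By (5),
$$L(\mu)\le L(\nu)+\int R_\mu\,d\nu\le L(\nu).$$
Equality must hold throughout, so $\bar I(\mu)=\bar I(\nu)$. Hence $\int\eta\,d\mu=\int\eta\,d\nu$, and both measures are carried by the at most $\bar k$ zeros of $R_\mu=R_\nu$. The independence in (A3) gives $\mu=\nu$.

(ii) The sequence has bounded mass. Each of its cluster points lies in $\mathcal M(\omega)$ and, by lower semicontinuity, minimizes $L$ there. ∎

## 3. Uniform estimates and proof of (a)

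Let $\rho_\varepsilon(t)=\int u_\varepsilon(t,x)\,dx$. Integrating (1) and using $I_i^\varepsilon\int\eta_iu_\varepsilon\,dx=1-I_i^\varepsilon$, we get
$$\varepsilon\rho_\varepsilon'=\int R_\varepsilon u_\varepsilon\,dx=\sum_i(1-I_i^\varepsilon)-\rho_\varepsilon\le k-\rho_\varepsilon.\tag{6}$$
Hence $\rho_\varepsilon\le\max(k,\rho_\varepsilon(0))$.

From now on, estimates are made on an arbitrary interval $[0,T]$. The constant $C$ may depend on $T$, but not on $\varepsilon$.

**Lemma 2.** *On $[0,T]\times\mathbb R$,*
$$|\partial_x\varphi_\varepsilon|+|\partial_t\varphi_\varepsilon|\le C,\qquad x\mapsto\varphi_\varepsilon(t,x)+Cx^2\ \text{ is convex},\tag{7}$$
$$R_\varepsilon\le\partial_t\varphi_\varepsilon+C\varepsilon.\tag{8}$$

*Proof.* Regard (1) as a linear equation with given coefficient $R_\varepsilon$. Let $X$ be the compound Poisson process that starts at $0$ and makes jumps $\varepsilon z$ at rate $K(z)\,dz/\varepsilon$. The Feynman–Kac formula reads
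$$u_\varepsilon(t,x)=\mathbb E\,e^{F(x)/\varepsilon},\qquad F(x)=\varphi_\varepsilon^0(x+X_t)+\int_0^tR_\varepsilon(t-r,x+X_r)\,dr.\tag{9}$$

To check it, condition on the first jump. This shows that the expectation solves the Duhamel form of (1),
$$v(t,x)=G(0,t,x)\,u_\varepsilon(0,x)+\frac1\varepsilon\int_0^tG(s,t,x)\int K(z)\,v(s,x+\varepsilon z)\,dz\,ds,$$
where $G(s,t,x)=\exp\big(\frac1\varepsilon\int_s^t(R_\varepsilon(r,x)-\|K\|_{L^1})\,dr\big)$. By Gronwall's lemma this equation has only one solution in $L^\infty(0,T;L^1)$, which proves (9).

The function $u_\varepsilon(0)$ is bounded, because it is integrable and has a Lipschitz logarithm. So we may differentiate (9) in $x$ and the Duhamel formula in $t$, and (2) holds at every point.

By (A2), (A4) and $0<I_i^\varepsilon\le1$, every path of $X$ gives $|F'|\le C$ and $F''\ge-2C$. Therefore
$$|\partial_x\varphi_\varepsilon|=\frac{|\mathbb E\,F'e^{F/\varepsilon}|}{\mathbb E\,e^{F/\varepsilon}}\le C,$$
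and (2) then bounds $\partial_t\varphi_\varepsilon$. By Hölder's inequality an average of log-convex functions is log-convex, so
$$\varphi_\varepsilon(t,x)+Cx^2=\varepsilon\log\mathbb E\,e^{(F(x)+Cx^2)/\varepsilon}$$
is convex in $x$. This proves (7).

Finally, $e^y-1\ge y$, the convexity in (7), and (A1) give
$$H_\varepsilon(\varphi_\varepsilon)\ge\int K(z)\big(z\,\partial_x\varphi_\varepsilon-C\varepsilon z^2\big)\,dz\ge-C\varepsilon,$$
which is (8). ∎

By (7), (A4), the Arzelà–Ascoli theorem and a diagonal extraction, $\varphi_\varepsilon\to\varphi$ locally uniformly along a subsequence, which we now fix. If $\varphi(t,x)>0$, then $u_\varepsilon(t)\to\infty$ uniformly near $x$, contradicting the mass bound. This proves (a).

Since $\varphi(t,\cdot)<0$ outside $Z_t$, we also have, for every $t$,
$$u_\varepsilon(t)\to0\quad\text{uniformly on compact sets disjoint from }Z_t.\tag{10}$$

## 4. The energy estimate and proof of (b), (c)

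Let $m(t)=L(\mu_t)=\min_{\mathcal M(Z_t)}L$.

**Lemma 3.** *For all $0\le s<t$,*
$$m(t)\le\liminf_{\varepsilon\to0}L(u_\varepsilon(t))\le\limsup_{\varepsilon\to0}L(u_\varepsilon(t))\le m(s).\tag{11}$$

*Proof.* The measures $u_\varepsilon(t)$ have bounded mass, and by (10) their cluster points lie in $\mathcal M(Z_t)$. Lower semicontinuity of $L$ gives the first inequality.

For the last inequality, we first note that the energy is almost nonincreasing. By (1) and a change of variables,
$$\begin{aligned}\frac d{dr}L(u_\varepsilon(r))&=-\int R_\varepsilon\,\partial_ru_\varepsilon\,dx\\&=-\frac1\varepsilon\int R_\varepsilon^2u_\varepsilon\,dx-\frac1\varepsilon\iint K(z)\big(R_\varepsilon(r,x-\varepsilon z)-R_\varepsilon(r,x)\big)u_\varepsilon(r,x)\,dz\,dx\\&\le C\varepsilon.\end{aligned}\tag{12}$$
Here we used the mass bound and the fact that the integral in $z$ is $O(\varepsilon^2)$, since $\int zK=0$ and $|\partial_{xx}R_\varepsilon|\le C$.

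Next apply (5) with $\mu=u_\varepsilon(r)$ and $\nu=\mu_s$, and then use (8) and (6):
$$\begin{aligned}L(u_\varepsilon(r))&\le m(s)+\int R_\varepsilon\,d\mu_s-\int R_\varepsilon u_\varepsilon\,dx\\&\le m(s)+\frac d{dr}\Big[\int\varphi_\varepsilon(r,x)\,d\mu_s(x)-\varepsilon\rho_\varepsilon(r)\Big]+C\varepsilon|\mu_s|.\end{aligned}\tag{13}$$
Average over $r\in[s,t]$. By (12) and the mass bound, for fixed $s$ and $t$,
$$L(u_\varepsilon(t))\le m(s)+\int\frac{\varphi_\varepsilon(t,x)-\varphi_\varepsilon(s,x)}{t-s}\,d\mu_s(x)+O(\varepsilon).$$
On the finite set $\operatorname{supp}\mu_s\subset Z_s$ we have $\varphi_\varepsilon(s,\cdot)\to0$ and $\varphi_\varepsilon(t,\cdot)\to\varphi(t,\cdot)\le0$. So the integral has a nonpositive limit. ∎

By (11), $m$ is nonincreasing. Let $D$ consist of $0$ and the discontinuity points of $m$. This set is countable.

**Proof of (b).** Let $t\notin D$. Letting $s\uparrow t$ in (11) gives $L(u_\varepsilon(t))\to m(t)$. By (10) and Lemma 1(ii), $u_\varepsilon(t)\rightharpoonup\mu_t$. Hence $I^\varepsilon(t)\to I(t)$. Since $0<I_i^\varepsilon\le1$, dominated convergence gives convergence in $L^p(0,T)$. ∎

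**Proof of (c).** Let $t_n\to t$, and suppose either that $t_n\ge t$ for all $n$ or that $t\notin D$. In both cases
$$\limsup L(\mu_{t_n})=\limsup m(t_n)\le m(t).$$
By continuity of $\varphi$, a compact set disjoint from $Z_t$ is disjoint from $Z_{t_n}$ for large $n$. Lemma 1(ii) gives $\mu_{t_n}\rightharpoonup\mu_t$, and hence $I(t_n)\to I(t)$. ∎

In particular, $I$ is approximately right-continuous at every $t\ge0$.

## 5. The Hamilton–Jacobi equation

**Proof of (d).** Almost every $(t,x)$ is such that $t\notin D$ and $\partial_x\varphi(t,x)$ exists. Fix such a point, and let $x_\varepsilon\to x$. The convex functions $f_\varepsilon(y)=\varphi_\varepsilon(t,y)+Cy^2$ satisfy, for $h>0$,
$$\frac{f_\varepsilon(x_\varepsilon)-f_\varepsilon(x_\varepsilon-h)}h\le f_\varepsilon'(x_\varepsilon)\le\frac{f_\varepsilon(x_\varepsilon+h)-f_\varepsilon(x_\varepsilon)}h .$$
Letting $\varepsilon\to0$ and then $h\to0$ gives $\partial_x\varphi_\varepsilon(t,x_\varepsilon)\to\partial_x\varphi(t,x)$.

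In particular $\partial_x\varphi_\varepsilon(t,x)\to\partial_x\varphi(t,x)$. By the mean value theorem we also get
$$\frac{\varphi_\varepsilon(t,x+\varepsilon z)-\varphi_\varepsilon(t,x)}\varepsilon\to z\,\partial_x\varphi(t,x)\quad\text{for each }z.$$
These quotients are bounded by $C|z|$, so $H_\varepsilon(\varphi_\varepsilon)\to H(\partial_x\varphi)$ at $(t,x)$. By (2) and (b), $\partial_t\varphi_\varepsilon(t,x)$ converges to the right side of (3).

Thus both derivatives of $\varphi_\varepsilon$ converge almost everywhere. They are bounded by (7), so they converge in $L^p$ on bounded sets. Their limits are therefore the weak derivatives of $\varphi$, which proves (d). ∎

**Proof of (e).** Put $A^\varepsilon(t)=\int_0^tI^\varepsilon(s)\,ds$ and $\psi_\varepsilon=\varphi_\varepsilon-A^\varepsilon\cdot\eta$. By (a) and (b), $A^\varepsilon\to A$ and $\psi_\varepsilon\to\psi$ locally uniformly. By (2),
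$$\partial_t\psi_\varepsilon=H_\varepsilon(\psi_\varepsilon+A^\varepsilon\cdot\eta)-1 .$$

Let $\chi\in C^1$, and suppose that $\psi-\chi$ has a strict local maximum at $(t,x)$ with $t>0$. On a small fixed closed ball around $(t,x)$, the function $\psi_\varepsilon-\chi$ attains its maximum at points $(t_\varepsilon,x_\varepsilon)\to(t,x)$. For small $\varepsilon$ and all $z\in\operatorname{supp}K$, it follows that
$$\psi_\varepsilon(t_\varepsilon,x_\varepsilon+\varepsilon z)-\psi_\varepsilon(t_\varepsilon,x_\varepsilon)\le\chi(t_\varepsilon,x_\varepsilon+\varepsilon z)-\chi(t_\varepsilon,x_\varepsilon).$$
Since $K\ge0$, at $(t_\varepsilon,x_\varepsilon)$ we obtain
$$\partial_t\chi=\partial_t\psi_\varepsilon\le H_\varepsilon(\chi+A^\varepsilon\cdot\eta)-1 .$$
Letting $\varepsilon\to0$ gives $\partial_t\chi\le H(\partial_x\chi+A\cdot\eta')-1$ at $(t,x)$. At a strict local minimum the same argument applies with the inequalities reversed. This proves (e) and completes the proof of the theorem. ∎

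## 6. Two remarks

**A monotonicity law for several resources.** Since $\int R_{\mu_t}\,d\mu_t=0$, we have $|\mu_t|=\sum_i(1-I_i(t))$. The nonincreasing function $m$ is therefore
$$m(t)=\sum_{i=1}^k\big(1-I_i(t)+\log I_i(t)\big).$$
For $k=1$ this says that the resource is nonincreasing, which is the familiar monotonicity of the one-resource theory.

**The role of (A3).** Without (A3), the proof of Lemma 1 still shows that the equilibria on $\omega$ are exactly the minimizers of $L$, and that they share one value of $\bar I$. Their supports are compact, because $R_\mu\to-1$ at infinity, and this suffices in Lemma 3. Take $\mu_t$ to be any equilibrium on $Z_t$, and replace the conclusion of Lemma 1(ii) by convergence of $\bar I(\nu_n)$ to the common value. The same proof then gives every assertion of the theorem about $\varphi$, $\psi$ and $I$. So (A3) is needed only for the assertions about the measure $\mu_t$ itself.
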